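# The Non-QES Spectrum of the PT Invariant Khare–Mandal Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the complete spectrum of the Schrödinger equation with the potential $V(x)=-(\zeta\cosh 2x-iM)^2$, for every real $M$ and every $\zeta>0$, from an exact quantization rule. An eigenvalue can be real only if $M$ is a positive odd integer and the level is quasi-exactly solvable (QES). The non-QES levels, which Khare and Mandal hoped would be real, are therefore all complex. We further show that every complex level moves strictly away from the real axis as $\zeta$ grows. For the periodic potential $(\zeta\cos2\theta-iM)^2$ with $M$ odd, the non-QES $\pi$-periodic levels are instead all real. The whole $\pi$-periodic spectrum is real for $M\zeta\le 1.4687\ldots$, and this constant is the best possible.

---

A complex potential that is invariant under the combined operation PT may have a purely real spectrum [1]. For the oscillators with which the subject began this is now a theorem [2], but in general reality has to be settled model by model. QES models are a natural testing ground, since some of their levels can be found algebraically. In 2000, Khare and Mandal [3] considered the Hamiltonian ($\hbar=2m=1$)

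$$H=p^2-(\zeta\cosh2x-iM)^2 \tag{1}$$

and its periodic dual

$$\hat H=-\frac{d^2}{d\theta^2}+(\zeta\cos2\theta-iM)^2 . \tag{2}$$

They found that the single QES level for $M=1$ is real, and that for $M=3,5,7,9$ the $M$ QES levels are real below a critical coupling $\zeta_c(M)$. They closed by asking for the non-QES levels, and for a proof that these too are real. They also reported that for even $M$ the QES levels form conjugate pairs [4]. Bagchi et al. [5] pointed out that the operations P and T used for (1) do not commute. Later, Bagchi, Quesne and Roychoudhury [6] and Fring [7] computed $M\zeta_c$ for small odd $M$. They observed that it approaches $q_*=1.4687\ldots$, the first double point of the Mathieu equation with imaginary parameter [8]. These papers treat the QES levels, and we know of no determination of the rest of the spectrum of (1).

The aim of this note is to answer the question of [3] for both potentials. We take $\zeta>0$ and $M$ real, and write $k=(M-1)/2$. The boundary conditions for $H$ are those written in [3]: with $x=u+iv$, the wave function decays as $u\to+\infty$ in $-\pi<v<-\pi/2$, and as $u\to-\infty$ in $-\pi/2<v<0$. Translates of these wedges by multiples of $i\pi$ are also dealt with below. Let $D(E)$ be the spectral determinant, normalized as in Eq. (8), of the *Hermitian* operator

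$$H_0=p^2+U(w),\qquad U(w)=(\zeta\sinh2w-M)^2,\qquad w\in\mathbb R, \tag{3}$$

and let $\Theta=\log D$ be the branch that is real for $E<0$. We prove the following.

**(I)** *The eigenvalues of $H$, counted with multiplicity, are the solutions of*

$$\Theta(E_n)=i\pi(k-n),\qquad n=0,1,2,\dots \tag{4}$$

*Unless $M$ is a positive odd integer, every $E_n$ is simple and non-real, and $\operatorname{Im}E_n$ has the sign of $n-k$. For every positive integer $M$, the QES levels are $E_0,\dots,E_{M-1}$, and all other levels are simple with $\operatorname{Im}E_n>0$. As $n\to\infty$,*

$$E_n=\frac{\pi^2(n-k)^2}{W\!\big(-4\pi i(n-k)/(e\zeta)\big)^2}+O(\log^{3/2}n), \tag{5}$$

*where $W$ is the principal branch of the Lambert function.*

**(II)** *If $E_n$ is non-real at some coupling, then $|\operatorname{Im}E_n|$ is strictly increasing in $\zeta$ from that coupling on.*

**(III)** *Let $M$ be a positive odd integer. Every non-QES $\pi$-periodic eigenvalue of $\hat H$ is real, for all $\zeta$. For $M\ge3$, the whole $\pi$-periodic spectrum is real exactly when $\zeta\le\zeta_c(M)$, and $M\zeta_c(M)$ decreases strictly from $3/2$ to $q_*$. No antiperiodic eigenvalue is real.*

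Several of our tools are borrowed. Wronskian relations between solutions recessive in different wedges go back to Sibuya and Voros [9], and Ramond [10] has recently used them to count the levels of $ix^{2n+1}$ exactly. Conformal maps onto combs are due to Marchenko and Ostrovskii [11]. One step in (II) adapts the local injectivity of monodromy data, which Eremenko and Gabrielov used for the QES quartic [12]. The decoupling of Fourier tails in (III) is familiar from Ince's equation [13].

We begin by putting $w=x+3i\pi/4$. The equation $H\psi=E\psi$ becomes

$$\psi''=(U-E)\psi, \tag{6}$$

and the right and left wedges are centred on $\operatorname{Im}w=0$ and $\operatorname{Im}w=\pi/2$. The potential $U$ is invariant under the reflections $w\to\pm i\pi/2-w$ about the points $w_\pm=\pm i\pi/4$.

In the variable $e^{2w}$, Eq. (6) has an irregular singularity of rank one at infinity. Hence [14, Ch. 7] it has a unique solution $f=f_M(w,E)$ with

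$$f=\exp\!\Big(-\frac\zeta4e^{2w}+2kw\Big)\big(1+O(e^{-2w})\big),\qquad \operatorname{Re}w\to+\infty,\quad|\operatorname{Im}w|\le\tfrac{2\pi}3 . \tag{7}$$

This solution is entire in $w$ and $E$, analytic in $\zeta$ and $M$, and satisfies $f(\bar w,\bar E)=\overline{f(w,E)}$. The estimate is locally uniform in the parameters and may be differentiated.

For fixed $w$, both $f$ and $f'$ have order at most $1/2$ in $E$. Indeed, the Volterra equation comparing $f$ with its value at $E=0$ has kernel $O(|E|e^{-2w})$. So $|f|+|f'|\le\exp(C|E|^{1/2})$ at the real point where $e^{2w}=|E|^{1/2}$. Between that point and $w$ we have $U-E=O(|E|)$, and Gronwall's inequality costs a factor of at most $\exp(C|E|^{1/2}\log|E|)$.

The solution $g(w)=f_{-M}(-w,E)$ decays as $w\to-\infty$ on the real axis. We define

$$D(E)=\frac{fg'-f'g}{\zeta}=D(0)\prod_{j\ge0}\Big(1-\frac E{\mu_j}\Big). \tag{8}$$

Here $0<\mu_0<\mu_1<\cdots$ are the eigenvalues of $H_0$, and the product follows from Hadamard's theorem. We have $D(0)>0$ because $U\ge0$. Note that $D$ is even in $M$.

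The solution that decays in the left wedge of $H$ is $f(i\pi/2-w)$. So $E$ is an eigenvalue of $H$ exactly when $f$ is even or odd about $w_+$. The spectral determinant of $H$ is thus

$$A_M(E)=f(w_+)f'(w_+),$$

and by the multiplicity of a level we mean its order as a zero of $A_M$.

Let us relate $A_M$ to $D$. Put $\omega=e^{i\pi k}$. By (7), as $\operatorname{Re}w\to+\infty$ with $0\le\pm\operatorname{Im}w\le\pi/2$,

$$g(\pm i\pi/2-w)=-\omega^{\pm1}\exp\!\Big(\frac\zeta4e^{2w}-(M+1)w\Big)\big(1+O(e^{-2w})\big). \tag{9}$$

The Wronskian of $f$ with this solution is therefore $-\zeta\omega^{\pm1}$. Evaluating it at $w_\pm$ gives $fg'+f'g=\zeta\omega^{\pm1}$ there. Together with (8), this yields

$$2fg'=\zeta(\omega^{\pm1}+D),\qquad 2f'g=\zeta(\omega^{\pm1}-D)\qquad\text{at }w=w_\pm . \tag{10}$$

Since $g(w_+)g'(w_+)=-\overline{A_{-M}(\bar E)}$, multiplying the two relations at $w_+$ gives

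$$\zeta^2\big(D(E)^2-\omega^2\big)=4A_M(E)\,\overline{A_{-M}(\bar E)} . \tag{11}$$

We next identify the QES levels. Substitute

$$\psi=e^{-\frac\zeta2\sinh2w}\phi,\qquad \phi=\sum_mc_me^{2mw},\qquad E=M^2-\zeta^2-4\lambda$$

in Eq. (6). One finds the three-term relation

$$m^2c_m+\frac\zeta2\big[(k+1-m)c_{m-1}-(k+1+m)c_{m+1}\big]=\lambda c_m . \tag{12}$$

For a positive integer $M$ it closes on $m=-k,\dots,k$. The eigenvalues of this real $M\times M$ matrix give the QES levels, which are eigenvalues of $H$ and are closed under conjugation.

Conversely, *if both $E$ and $\bar E$ are eigenvalues of $H$, then $M$ is a positive integer and $E$ is a QES level. If $E$ is real, then $M$ is odd.* Indeed, $f(\cdot,E)$ then has a definite parity about both $w_+$ and $w_-$. Hence $f(w+i\pi)=\pm f(w)$, with the upper sign when $E$ is real. By (7) this sign is $e^{2\pi ik}$, so $2k$ is an integer, and it is even when $E$ is real. Now $e^{2kw}\phi$ is a single-valued function of $z=e^{2w}$. It behaves like $z^{2k}$ at infinity and, by the parity about $w_+$, is bounded at $z=0$. It is therefore a polynomial of degree $2k\ge0$, as claimed.

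We record three facts about the QES levels when $M$ is odd.

(a) *A QES eigenfunction has at most $k$ zeros on the real $w$ axis.* The $2k$ zeros of its polynomial are invariant under $z\to-1/z$, so at most $k$ of them are positive.

(b) *For small $\zeta$ the $M$ levels are real and distinct.* The symmetry $c_m\to(-1)^mc_{-m}$ splits the matrix into an even block, $0\le m\le k$, and an odd block, $1\le m\le k$. Each block is real and has the simple eigenvalues $m^2$ at $\zeta=0$. For $\zeta>0$ the blocks share no eigenvalue, since $f$ cannot be both even and odd.

(c) *For large $\zeta$ only one level is real.* The matrix divided by $\zeta$ tends to a matrix similar to a real antisymmetric tridiagonal one with nonzero couplings. The eigenvalues of the limit are distinct and purely imaginary, and exactly one of them is zero.

To solve $D^2=\omega^2$, we study the function

$$\Theta(E)=\log D(0)+\sum_j\log(1-E/\mu_j),$$

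which is analytic off the cut $[\mu_0,\infty)$. On $(-\infty,\mu_0)$ it decreases from $+\infty$ to $-\infty$. On $(\mu_{j-1},\mu_j)$, the function $\log|D|$ has negative second derivative, so it has a single maximum $h_j$, at a point $\mu_j^*$. We claim that $\Theta$ maps the upper half-plane one-to-one onto the comb

$$\Omega=\{\operatorname{Im}\Theta<0\}\setminus\bigcup_{j\ge1}\{s-i\pi j:\ s\le h_j\}. \tag{13}$$

Write $E=s+iy$ with $y>0$. Then $\Theta'=\sum_j(E-\mu_j)^{-1}$ has negative imaginary part, and at fixed $y$ the function $-\operatorname{Im}\Theta$ increases strictly from $0$ to $\infty$ with $s$. So for each $t>0$ the set $\operatorname{Im}\Theta=-\pi t$ is a curve $s=s(y)$. Along it, $d\Theta/dy=-|\Theta'|^2/\operatorname{Im}\Theta'>0$. As $y\to\infty$ we have $s\to-\infty$ and $|D(E)|\ge D(s)\to\infty$. For small $y$ and $\mu_{j-1}<s<\mu_j$,

$$\operatorname{Im}\Theta=-\pi j+y\,(\log|D|)'(s)+O(y^3).$$

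Hence, as $y\to0$, the curve ends at $\mu_j$ if $j<t<j+1$, and at $\mu_j^*$ if $t=j$. The limit of $\operatorname{Re}\Theta$ is $-\infty$ in the first case and $h_j$ in the second. This proves the claim.

The zeros of (11) are the solutions of Eq. (4) with $n$ running over *all* integers, and we can now list them. If $k$ is not an integer, each $n$ gives exactly one zero $E_n$. It is simple, and $\operatorname{Im}E_n$ has the sign of $n-k$. If $k$ is an integer, $n=k$ gives one simple real zero below $\mu_0$. The two labels $n=k\pm j$ then give a simple conjugate pair if $h_j<0$, two simple zeros in $(\mu_{j-1},\mu_j)$ if $h_j>0$, and a double zero there if $h_j=0$. For zeros on the cut, Eq. (4) refers to the two boundary values of $\Theta$.

Moreover,

$$h_j<0\qquad\text{if $M$ is odd and } 2j>|M| . \tag{14}$$

To see this, take $M>0$, as we may. A real zero of (11) is a real zero of $A_M$ or $A_{-M}$, and hence a QES level. By (a), $f$ then has at most $k$ real zeros. But by Sturm's theorem $f$ has $j$ real zeros when $\mu_{j-1}<E<\mu_j$.

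It remains to decide to which factor of (11) each zero belongs. Fix $n\ge0$. By (14), $E_n$ is a simple non-real zero, continuous in $(M,\zeta)$, except possibly on the lines $M=M_0$ with $M_0$ odd and $M_0\ge n+1$. These lines cut the half-plane $\zeta>0$ into connected regions. Within each region $E_n$ must stay with the same factor.

Every region has such a line $M_0=2k_0+1$ as its right boundary. Take a point on this line with $\zeta$ small. By (b), $A_{M_0}$ has $2k_0+1$ distinct real zeros there. By (14), the product (11) has at most that many real zeros, counted with multiplicity. So these zeros are simple, and at them $|\operatorname{Im}\Theta|\le\pi k_0$.

For $M$ near $M_0$ they continue to $2k_0+1$ distinct zeros of $A_M$ with $|\operatorname{Im}\Theta|<\pi(k_0+\frac14)$. Only the labels $0,1,\dots,2k_0$ satisfy this bound, so $E_n$ is among these zeros. Thus $E_n$ is a zero of $A_M$ throughout every region. On the lines themselves, the zeros $E_0,\dots,E_{M_0-1}$ belong to $A_{M_0}$ with their full multiplicity, by Hurwitz's theorem.

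Since $D$ is even in $M$, we have $E_{-n-1}(M)=\overline{E_n(-M)}$. The negative labels therefore belong to the second factor of (11), and the zeros of $A_M$ are exactly the $E_n$ with $n\ge0$. If $M$ is a positive integer, the set $E_0,\dots,E_{M-1}$ is closed under conjugation, so it consists of QES levels. For $n\ge M$, the level $E_n$ lies in the upper half-plane. Its conjugate $E_{M-1-n}$ has a negative label and is not an eigenvalue, so $E_n$ is not QES. This proves (I), apart from Eq. (5).

For the high levels we use the Liouville–Green theorem [14, Ch. 6, Thm. 11.1]. Put $Q=U-E$, with $\operatorname{Re}Q^{1/2}>0$ on the real axis. The theorem gives solutions

$$Q^{-1/4}\exp\Big(\mp\int_0^wQ^{1/2}\Big)(1+\varepsilon_\mp),$$

where $\varepsilon_\mp\to0$ as $w\to\pm\infty$ and

$$|\varepsilon_\mp|,\ |Q^{-1/2}\varepsilon_\mp'|\le e^\eta-1,\qquad\eta=\int_{\mathbb R}\big|Q^{-1/4}(Q^{-1/4})''\big|\,dw .$$

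Let $\kappa=\sqrt{-E}$ and $L=\log|E|$, and suppose that $|E|$ is large with $1/L\le\arg E\le\pi$. Then $|Q|\ge c(U+|E|)/L$, while $|U'|+|U''|\le C(1+U)$. Hence

$$\eta\le CL^{5/2}\int(1+U)(U+|E|)^{-3/2}dw=O(L^{5/2}/|\kappa|).$$

Matching these solutions to $f$ and $g$ by means of (7), we obtain

$$\Theta=\lim_{X\to\infty}\Big[\int_{-X}^XQ^{1/2}dw-\frac\zeta2e^{2X}\Big]+O(\eta).$$

For $w>0$ put $r=\frac\zeta2e^{2w}$. The terms linear in $M$ cancel between $w$ and $-w$, and Taylor's formula gives

$$Q^{1/2}(w)+Q^{1/2}(-w)=2\sqrt{\kappa^2+r^2}+O\Big(\frac{L^{3/2}}{|\kappa|+r}\Big).$$

The main term integrates in closed form, with the result

$$\Theta(E)=\kappa\log\frac{4\kappa}{e\zeta}+O\big(L^{5/2}/|\kappa|\big). \tag{15}$$

If the error term is dropped, Eq. (4) is solved by $\kappa=-i\pi(n-k)/W$, with $W$ as in (5). This point has $\arg E\sim2\pi/L$, so the unit disc about it lies in the region where (15) holds. On that disc the derivative of the main term is asymptotic to $\log n$. By Rouché's theorem the true value of $\kappa$ differs by $O(L^{3/2}/|\kappa|)$, which proves (5). In particular,

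$$\operatorname{Re}E_n\sim\frac{\pi^2n^2}{\log^2n},\qquad \operatorname{Im}E_n\sim\frac{\pi^3n^2}{\log^3n}.$$

Translating the wedges by multiples of $i\pi$ does not restore reality. Up to a common translation, the left wedge is then centred on $\operatorname{Im}w=(2l+1)\pi/2$ for some integer $l$. The determinant is $ff'$ evaluated at $w=i(2l+1)\pi/4$. As $E\to-\infty$, the estimates above give $f'(0)\sim-\kappa f(0)$. Integrating (6) along the imaginary axis, we find for bounded $y$ that

$$f(iy)=f(0)\big(e^{-i\kappa y}+o(1)\big),\qquad f'(iy)=-\kappa f(0)\big(e^{-i\kappa y}+o(1)\big).$$

Now $f(0,E)$ is a Hadamard product over the Dirichlet levels of $H_0$ on the half-line, so it grows faster than any power of $\kappa$. The determinant thus has no large negative zeros and is not a polynomial. Being of order at most $1/2$, it has infinitely many zeros.

At a real zero, $f(iy)$ is periodic in $y$, by the two reflections. Multiplying (6) by $\bar f$ and integrating over a period gives $E\le\max\operatorname{Re}U(iy)=M^2$. *For every choice of translates there are therefore infinitely many complex levels and only finitely many real ones.*

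We now turn to (II). The main step is to show that the teeth of the comb recede as $\zeta$ grows. We first claim that $\partial_ED$ and $\partial_\zeta D$ cannot both vanish at a real $E$ where $D\ne0,\pm\omega$.

Suppose that they do. By (10), none of $f,f',g,g'$ vanishes at $w_\pm$. Define

$$F(w)=\frac{f(w)\,g(w_+)}{g(w)\,f(w_+)},\qquad\alpha_\pm=F(w_\pm),\qquad\beta_\pm=\alpha_\pm\,\frac{\omega^{\pm1}-D}{\omega^{\pm1}+D}.$$

Choose a nonzero variation $\delta=\delta E\,\partial_E+\delta\zeta\,\partial_\zeta$ with $\delta\alpha_-=0$. Since $\alpha_+=1$ and $\delta D=0$, it annihilates all four numbers $\alpha_\pm,\beta_\pm$. By (10), the solutions $(F-\alpha_\pm)g$ and $(F-\beta_\pm)g$ are respectively odd and even about $w_\pm$. So $(F-\alpha_\pm)/(F-\beta_\pm)$ is odd about $w_\pm$.

Consider $\xi=\delta F/F'$. It is entire in $w$, because $g^2F'$ is a nonzero constant. It does not change when $F$ is replaced by a Möbius transform of $F$ whose coefficients are annihilated by $\delta$. Hence $\xi$ is odd about both $w_+$ and $w_-$, and so has period $i\pi$.

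Decomposing $g$ into its even and odd parts shows that $g(\pm i\pi/2-w)$ is a multiple of $\big(F-\frac12(\alpha_\pm+\beta_\pm)\big)g$, where $\alpha_\pm+\beta_\pm\ne0$. Thus $G_\pm=f(w)/g(\pm i\pi/2-w)$ is a Möbius transform of the above kind, times a factor $C_\pm$ independent of $w$. It follows that

$$\xi=\frac{\delta\log G_\pm-\delta\log C_\pm}{(\log G_\pm)'} .$$

By (7) and (9), $\log G_\pm=-\frac\zeta2e^{2w}+2Mw+O(1)$ for $0\le\pm\operatorname{Im}w\le\pi/2$. So $\xi\to\delta\zeta/(2\zeta)$ uniformly as $\operatorname{Re}w\to+\infty$. By oddness, $\xi\to-\delta\zeta/(2\zeta)$ as $\operatorname{Re}w\to-\infty$. Liouville's theorem now gives $\delta\zeta=0$ and $\xi=0$, that is, $\delta F=0$. The Schwarzian derivative of $F$ is $2(E-U)$, so $\delta E=0$ as well. This contradiction proves the claim.

Now $\partial_\zeta h_j$ equals $\partial_\zeta D/D$ at $\mu_j^*$. By the claim, it can vanish only where $M$ is odd and $h_j=0$. At such a point the QES matrix for $|M|$ has a repeated eigenvalue. Its discriminant is a polynomial in $\zeta$, which by (b) is not identically zero. These points thus form a discrete subset of the $(M,\zeta)$ half-plane, and $\partial_\zeta h_j$ has a constant sign on the connected complement. At $M=2j+1$ we have $h_j>0$ for small $\zeta$ by (b), and $h_j<0$ for large $\zeta$ by (c). The sign is therefore negative, and every $h_j$ decreases strictly with $\zeta$.

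For $\zeta_1<\zeta_2$, the comb $\Omega_1$ is consequently a proper subset of $\Omega_2$. The function $\varphi=\Theta_2^{-1}\circ\Theta_1$ maps the upper half-plane into, but not onto, itself, and it is real on the negative axis. The Nevanlinna representation of such a function gives

$$\operatorname{Im}\varphi(E)=\operatorname{Im}E\,\Big(a+\int_0^\infty\frac{d\nu(s)}{|s-E|^2}\Big),\qquad a=\lim_{E\to-\infty}\frac{\varphi(E)}E,$$

with a nonnegative measure $\nu$. By (15), $\Theta\sim\kappa\log\kappa$ for both couplings, so $a=1$. Also $\nu\ne0$, since otherwise $\varphi$ would be a real translation and hence onto. Thus $\operatorname{Im}\varphi(E)>\operatorname{Im}E$. By Eq. (4), $\varphi$ carries $E_n(\zeta_1)$ to $E_n(\zeta_2)$ for levels in the upper half-plane. The lower half-plane follows by conjugation, and (II) is proved.

We come finally to the periodic potential, with $M$ a positive odd integer. Under $x=i\theta$, the eigenvalue of $\hat H$ is $-E=4\lambda+\zeta^2-M^2$. The $\pi$-periodic eigenfunctions are the solutions of (12) with $m\in\mathbb Z$. Their coefficients decay faster than any exponential, because $\phi$ is entire.

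If the level is not QES, some $c_m$ with $|m|>k$ is nonzero, and by symmetry we may take $m>k$. The equations with $m>k$ do not involve $c_k$. Multiply them by $\rho_m\bar c_m$, where

$$\rho_m=\frac{(m+k)!}{(m-k-1)!}>0,$$

and sum over $m>k$. Since $\rho_m(m+k+1)=\rho_{m+1}(m-k)$, the left side is real. Hence $\lambda$ is real.

Antiperiodic eigenfunctions have $m\in\mathbb Z+\frac12$, and then no coupling in (12) vanishes. Two rapidly decaying solutions must be proportional, because a nonzero Casoratian would have successive ratios tending to one in modulus. For real $\lambda$ there would thus be a real solution, unique up to a factor. But the real map $c_m\to(-1)^{m-1/2}c_{-m}$ preserves solutions and has square $-1$, so it has no real eigenvector. No antiperiodic level is therefore real. In particular, the band spectrum on the whole line is never real.

It remains to locate $\zeta_c$ for $M\ge3$. Put $q=M\zeta$, $\epsilon=M^{-2}$ and $b=q^2/16$, and assume that $q\le3/2$, so that $b\le9/64$. Each QES block is similar to a symmetric tridiagonal matrix with diagonal entries $m^2$ and couplings $i\sqrt{b_m}$, where

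$$b_m=b\,\max\{1-(2m+1)^2\epsilon,\,0\},$$

except that $b_0$ is doubled in the even block. All Gershgorin discs are isolated, apart from the discs $m=0,1$ of the even block, which lie in $\operatorname{Re}\lambda<2$. An isolated disc contains exactly one eigenvalue, and this must be real.

The remaining two eigenvalues are real exactly when the equation $\Phi(\lambda)=2b_0$ has a root $\lambda\le2$, where

$$\Phi(\lambda)=\lambda(1-\lambda)+\frac{\lambda b_1}{r_2},\qquad r_m=m^2-\lambda+\frac{b_m}{r_{m+1}}\ge m^2-\lambda . \tag{16}$$

Since $\Phi\le0$ for $\lambda\le0$, the condition is $\max_{[0,2]}\Phi\ge2b_0$. For $8/11\le\lambda\le2$,

$$\Phi\le\tfrac14-(\lambda-\tfrac12)^2+\tfrac9{128}\lambda<\tfrac14\le\Phi(\tfrac12).$$

So the maximum is attained at some $\lambda\in(0,8/11)$, where $9\lambda/r_2<2$.

Downward induction in (16) shows that $r_m$ is nondecreasing and $r_m/b$ is nonincreasing in $b$. Hence $\max\Phi/b_0$ decreases strictly with $q$.

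Now keep $q$ fixed, raise $\epsilon$ to $\epsilon+d\le1/9$, and mark the new quantities with a tilde. We claim that $\tilde r_m\le r_m$ for $m\ge2$. If this holds for all larger indices, then

$$r_{m+1}-\tilde r_{m+1}\le\frac{b(2m+3)^2d}{(m+2)^2-2}\le4bd\le d\,r_{m+1}.$$

Since $\tilde b_m\le(1-d)b_m$, we get $\tilde b_m/\tilde r_{m+1}\le b_m/r_{m+1}$, which completes the downward induction. At the maximizing $\lambda$ it follows that

$$(\tilde\Phi-2\tilde b_0)-(\Phi-2b_0)\ge bd\Big(2-\frac{9\lambda}{r_2}\Big)>0 .$$

At $\epsilon=1/9$ we have $b_1=0$, and $\max\Phi=2b_0$ holds at $q=3/2$. For each $\epsilon\le1/9$ there is therefore a unique $q_c(\epsilon)\le3/2$ at which $\max\Phi=2b_0$, and $q_c$ increases strictly with $\epsilon$. All QES levels are real for $q\le q_c$. A complex pair appears just above $q_c$; for $M=3$ it is $E=7-\zeta^2\pm2\sqrt{1-4\zeta^2}$. By (II), this pair stays complex for all larger couplings. Thus $M\zeta_c=q_c(M^{-2})$.

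As $\epsilon\to0$, the continued fraction (16) converges uniformly to that of the Mathieu equation $-\psi''+2iq\cos2\theta\,\psi=4\lambda\psi$. The limiting ratio $\max\Phi/b_0$ is still strictly decreasing in $q$, because of the first term of $\Phi$. Hence $q_c$ tends to the first double point $q_*$ of that equation, and (III) is proved. The values of $M\zeta_c$ tabulated in [7] for $M=3,5,7,9,11$ are $1.50000$, $1.47963$, $1.47426$, $1.47208$ and $1.47098$, in agreement with this result.

To sum up, the spectrum of (1) is fixed for every real $M$ by the determinant of the Hermitian operator (3), through the rule (4). The real QES levels found by Khare and Mandal are the only real levels of (1). The symmetry does not protect the others, because conjugation of $w$ moves the left wedge. For the periodic potential (2) with $M$ odd, the non-QES $\pi$-periodic levels are always real. The whole $\pi$-periodic spectrum is real for every odd $M$ when $M\zeta\le q_*$, and no larger constant has this property.
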